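# A phase transition for the compass model with bounded confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compass model is the variant of the Deffuant model in which opinions lie on a circle. Gantert, Heydenreich and Hirscher proved that, on the integers and from independent uniform opinions, neighbors asymptotically agree when all pairs are allowed to interact. They asked what happens under a nontrivial confidence bound $\theta$. With antipodal opinions at distance one, we prove that there are two phases, for every value of the convergence parameter. When $\theta<1-1/\sqrt2$, a positive density of edges is blocked forever. When $\theta<1$ is close enough to one, every blocked edge eventually opens, and the difference between neighboring opinions is almost surely at most $t^{-1/4+o(1)}$. The proof of consensus is a multiscale argument showing that the random winding of the opinions around the circle destroys every barrier.

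## 1. Introduction

In the model of Deffuant et al. [4], agents hold opinions in $[0,1]$, and two neighbors who meet compromise if their opinions differ by at most a confidence bound. On $\mathbb Z$, from independent uniform opinions, Lanchier [9] and Häggström [7] proved that the critical bound is one half. Gantert, Heydenreich and Hirscher [6] replaced the interval with a circle and called the resulting process the compass model. In the absence of a confidence bound, they showed that differences between neighbors tend to zero in mean, although the opinions have no common limit. In Section 7 of their paper, they ask whether these results extend to a nontrivial confidence bound. This paper answers that question.

The state at time $t$ is a function $\eta_t:\mathbb Z\to\mathbb R/2\mathbb Z$, and the initial opinions are independent and uniform. We write $e$ for the edge $(e,e+1)$, and $X_t(e)$ for the representative of $\eta_t(e+1)-\eta_t(e)$ in $(-1,1]$. There are two parameters: a confidence bound $\theta\in(0,1]$ and a convergence parameter $\mu\in(0,1/2]$. An edge is *open* if $|X_t(e)|\le\theta$ and *blocked* otherwise. Each edge rings at rate one, with the following effect.

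- **Open edges** – Each of the two opinions moves toward the other by a fraction $\mu$ of the shorter arc between them.
- **Blocked edges** – Nothing happens.

The differences $X_0(e)$ are independent and uniform, and $(X_t)$ is itself a Markov process. A ring of an open edge $e$ gives
$$X(e\pm1)\leftarrow X(e\pm1)+\mu X(e)\pmod 2,\qquad X(e)\leftarrow(1-2\mu)X(e).\tag{1}$$
The model of [6] is the case $\theta=1$.

The proofs of consensus in [7, 9] rely on central opinions, which are compatible with all others. On the circle no such opinion exists when $\theta<1$. By analogy with the interval, one might therefore expect permanently blocked edges for every $\theta<1$. We show that this is not the case.

## 2. Main results

Following [6], we speak of weak consensus when $X_t(e)\to0$ for all $e$, and of strong consensus when all opinions converge to a common limit. Strong consensus fails for every $\theta$. Indeed, a common limit would be constant by ergodicity under translations, and uniform by invariance under rotations. The question is therefore whether weak consensus holds. Our first theorem shows that it fails for small confidence bounds.

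**Theorem 1** – *Assume that $\theta<1-1/\sqrt2$. Then, almost surely, a positive density of edges is blocked at all times.*

Our main result shows that it holds for confidence bounds close to one.

**Theorem 2** – *For every $\mu\in(0,1/2]$ there is $\theta_\mu<1$ such that, for all $\theta\in[\theta_\mu,1]$, almost surely*
$$|X_t(e)|\le t^{-1/4+o(1)}\quad\text{as }t\to\infty,\text{ for every }e.$$

The theorem includes the almost sure form of the result of [6], but its main content is the range $\theta<1$, where blocked edges are present initially and can be created at any time. Together, the two theorems establish a phase transition. The constant $\theta_\mu$ comes from a continuity argument and is not explicit. We do not determine the behavior between the two regimes, nor prove that the transition point is unique.

The mechanism behind Theorem 2 is the following. Across $\ell$ edges, the opinions wind around the circle about $\sqrt\ell$ times. Relaxing this twist sends a flux of order $t^{3/4}$ through a typical edge by time $t$, whereas a blocked edge can alter the flux only by order $t^{1/2}$. The difficulty is that an edge that opens may block its neighbors, so the number of blocking episodes has to be controlled.

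## 3. Preliminary results

We construct the process from independent Poisson clocks on the edges [8]. A ring of an open edge is called a *firing*, and the amount $\mu X(e)$ that it adds to a neighbor is called a *push*. This section collects estimates on the linear version of (1), together with a bound on the number of blocking episodes.

**Conventions** – Constants $c,C$ may depend on $\mu$ and on fixed exponents, but not on $\theta$. We let $n$ be large and put $\Lambda=\log n$. We write $a\lesssim b$ for $a\le\Lambda^Cb$. An event holds *with overwhelming probability* (w.o.p.) if, for every $A$, it fails with probability at most $C_An^{-A}$. Such statements about the clocks hold simultaneously for all edges $|e|\le n^2$ and all times up to $n^2$. To see this, take a union bound over a time mesh so fine that, outside an event of probability $n^{-A}$, no mesh interval contains two relevant rings.

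A *chain* is a sequence of rings at increasing times, consecutive rings being at distance at most one. The expected number of chains of length $m$ from a given edge within time $u$ is at most $(3u)^m/m!$. Hence, w.o.p.,
$$\text{any time interval of length }u\ge\Lambda^{1.1}\text{ contains a ring of each edge, and no chain longer than }11u.\tag{2}$$
In particular, information travels a distance at most $12u$ in time $u$.

**The linear process** – The linear process applies (1) at every ring, without reduction modulo 2. Let $K_{r,t}(f,e)\ge0$ be its value at $(e,t)$ when it starts from $\delta_f$ at time $r$, and let $K_{r,t}v=\sum_fv(f)K_{r,t}(f,\cdot)$. Then $\sum_eK_{r,t}(f,e)=1$, and $EK_{r,t}$ is the kernel of a simple symmetric random walk.

Fix $(e,t)$ and run the clocks backward, as in [7]. The function $k_u=K_{t-u,t}(\cdot,e)$ takes values in $[0,1]$, and a ring of $f$ changes $k(f)$ by $\mu\Delta k(f)$, where $\Delta$ is the discrete Laplacian. This is a smoothing process. Moment estimates for it and for the averaging process appear in [1, 11]. We need high-probability bounds, which we obtain by Nash's method [10].

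**Lemma 3** – *(a) We have $P(\sup_u\|k_u\|_1>x)\le C\exp(-cx^{4/3})$, also if a ring of a neighbor of $e$ is added at time $t$.*

*(b) W.o.p., $\sup_u\|k_u\|_1\le\Lambda$ and, for all $u\ge1$ and all $f$,*
$$\|k_u\|_\infty\lesssim u^{-1/2},\qquad\|\nabla k_u\|_2\lesssim u^{-3/4},\qquad\sup_{v\ge u}\big|\|k_v\|_1-\|k_u\|_1\big|\lesssim u^{-3/4},$$
$$\sum_{\text{rings of }f\text{ at lags}\ \ge u}|\Delta k(f)|\lesssim u^{-1/4},\qquad\sum_{|g-e|>\Lambda^2\sqrt u}k_u(g)\le n^{-20}.$$

*Proof.* Let $D=\|\nabla k\|_2^2$. A ring of $f$ with $y=\Delta k(f)$ changes $\|k\|_1$ by $\mu y$ and $D$ by $-2\mu(1-\mu)y^2$. Since $\sum_f\Delta k(f)=0$, the norm $\|k\|_1$ is a martingale.

For $\lambda\ge1$, let $a=\lambda^{-2}/100$ and $b=2/a^2$, and put
$$F=\exp\Big(\lambda\|k\|_1+\frac{bD}{2\mu(1-\mu)}\Big).$$
A ring multiplies $F$ by $\exp(\lambda\mu y-by^2)$. This factor is at most $1+\lambda\mu y$ if $|y|\le a$, and at most $\exp(-1)$ otherwise. Let $N$ be the number of edges with $|y|>a$. If $N=0$, the drift of $F$ is nonpositive.

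If $N\ge1$, the remaining edges form at most $N+1$ intervals, and on each of them $|\sum y|\le6\sqrt a$. This is clear for intervals of length at most $a^{-1/2}$. For longer ones, $\sum y$ is the difference of the two end gradients. Each of these is within $2\sqrt a$ of an average of $\lceil a^{-1/2}\rceil$ consecutive gradients, and that average is at most $\sqrt a$ in absolute value because $0\le k\le1$. The drift of $F$ is therefore at most $(0.3(N+1)-0.6N)F\le0$.

Thus $F$ is a supermartingale. Initially $\|k\|_1\le2$ and $D\le2$, with or without the added ring. The probability in (a) is then at most $\exp(C\lambda^4-\lambda x)$, and we take $\lambda=cx^{1/3}$.

For (b), the first bound follows from (a). The inequalities
$$\|k\|_2^2\le\|k\|_1\|k\|_\infty,\qquad\|k\|_\infty^2\le2\|k\|_2D^{1/2},\qquad D\le\|k\|_2\|\Delta k\|_2$$
give $\|k\|_2^3\le2\|k\|_1^2D^{1/2}$ and $\|\Delta k\|_2^2\ge cD^{5/3}\|k\|_1^{-4/3}$. So, while $\|k\|_1\le\Lambda$, the expected time for $D$ to fall from at most $d$ to at most $d/2$ is at most $C\Lambda^{4/3}d^{-2/3}$, from any state. By the Markov property, this time is w.o.p. $\lesssim d^{-2/3}$. Summing over dyadic $d$ gives $D_u\lesssim u^{-3/2}$, and the bound on $\|k_u\|_\infty$ follows.

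The quadratic variation of $\|k\|_1$ after lag $u$ is at most $CD_u$. Burkholder's inequality $\|M^*\|_p\le Cp\|[M]^{1/2}\|_p$ from [3], with $p=\Lambda^2$, bounds its increments. Between lags $v$ and $2v$, the edge $f$ rings $\lesssim v$ times and $\sum y^2\le CD_v$, so $\sum|y|\lesssim v^{-1/4}$. Summing over dyadic $v$ gives the bound on the rings of $f$. The last bound is Markov's inequality combined with the tail of the random walk. $\square$

Define the *flux* through $e$ as the sum of $\mu X(e)$ over its firings, where $X(e)$ is the value just before the firing. Let $G_{r,t}(f,e)$ be the flux through $e$ during $(r,t]$ for the linear process started from $\delta_f$.

**Lemma 4** – *The function $G_{r,t}(f,e)$ is nonnegative, nonincreasing in $r$, and 1-Lipschitz in each of $f$ and $e$. W.o.p., for $u=t-r\ge1$,*
$$G_{r,t}(f,e)\lesssim\sqrt u\lesssim1+G_{r,t}(e,e),\qquad\sum_{|f-e|>\Lambda^2\sqrt u}G_{r,t}(f,e)\le n^{-10}.$$

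*Proof.* Let $\gamma=G_{t-u,t}(\cdot,e)$ and $m=\Delta\gamma+\delta_e$. Going backward, a ring of $f$ increases $\gamma(f)$ by $\mu m(f)$. Hence $m$ is the linear process started from $\delta_e$ and driven by the reversed clocks. It is a probability vector with mean $e$, so
$$2\gamma(f)=\sum_gm(g)|g-f|-|e-f|.$$
By Lemma 3 for the reversed clocks, $\|m\|_\infty\lesssim u^{-1/2}$, and $m$ has mass at most $n^{-17}$ beyond distance $\Lambda^2\sqrt u$. This gives all the claims except the Lipschitz property in $e$. That one follows in the same way from $\Delta G_{r,t}(f,\cdot)=K_{r,t}(f,\cdot)-\delta_f$. $\square$

**Lemma 5** – *Let $s\ge\Lambda^{1.1}$ and $|\varphi|\le1$. W.o.p., for all $e$ and all $t\ge s+1$,*
$$\big|K_{s,t}\varphi(X_s)(e)-\|k_{t-s}\|_1\,E\varphi(X_s(0))\big|\lesssim s^{1/2}(t-s)^{-1/4}.$$

*Proof.* By (2), $X_s$ agrees w.o.p. with a stationary $30s$-dependent field, computed at each edge from the clocks and initial values within distance $13s$. This field is independent of $k_{t-s}$. Hoeffding's inequality on each residue class modulo $\lceil30s\rceil+1$ bounds the deviation by $\Lambda^C\sqrt s\,\|k_{t-s}\|_2$. Lemma 3 concludes the proof. $\square$

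**Entries and losses** – Assume that $\theta\ge1/2$. An *entry* at $e$ is a push that takes $X(e)$ from $[-\theta,\theta]$ to a value outside this interval, before reduction modulo 2. Let
$$\psi(x)=\min(|x|,\theta),\qquad\Psi=\sum_e\psi(X(e)).$$
Since $\psi$ is 1-Lipschitz on the circle, a push of size $a$ raises $\psi$ at the receiving edge by at most $a$. The shortfall is called a *loss*. A firing decreases $\Psi$ by the sum of its two losses. This is a truncated form of the monotonicity of $\sum|X(e)|$ used in [6]. We call a firing *lossy* if it decreases $\Psi$ by at least
$$z=\exp(-\Lambda^{0.56}).$$
The next lemma says that entries cannot be much more numerous than lossy firings.

**Lemma 6** – *Start from any configuration supported in $[-30n,30n]$, with $M_0$ edges such that $|X(e)|>1/4$. Let $\mathcal E(t)$ and $\mathcal L(t)$ count the entries and the lossy firings up to time $t$. W.o.p., for all integers $t\le2n$,*
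$$\mathcal E(t)\le\exp(\Lambda^{0.57})\,\big(1+M_0+\mathcal L(t+2)\big).$$

*Proof.* Let $\ell=\lceil\Lambda^{0.55}\rceil$ and $y=\Lambda^{-4}$, so that $\mu^\ell y\ge10z$. A configuration is *primed at $e$* if some sequence of at most $\ell$ rings, all within distance $\ell$ of $e$, would produce a lossy firing. We first give two sufficient conditions.

(i) Suppose that $0<|g-h|\le\ell$, that $\psi(X(h))\ge\theta-z$, and that $g$ is open with $|X(g)|\ge y$. Then the configuration is primed at $g$ and at $h$.

To see this, pass to a closest such pair between $g$ and $h$, so that all intermediate edges have $|X|<y$. Ring $g$ and then the intermediate edges, in order toward $h$. These edges remain open because $y+\mu\theta\le\theta$. If no firing were lossy, the last push would have size at least $\mu^\ell y-2z\ge8z$. But $\psi(X(h))$ can rise by at most $z$, a contradiction.

(ii) Suppose that a firing of $e+1$ would cause entries at both $e$ and $e+2$. Then the configuration is primed at $e$.

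Indeed, let $b=|X(e+1)|$. Both $|X(e)|$ and $|X(e+2)|$ exceed $\theta-\mu b\ge1/4$. Ring $e$. Unless this is lossy, $\psi(X(e+1))$ becomes at least $b+\mu/4-z$. If $e+1$ is now blocked, apply (i) to $e+1$ and $e+2$. Otherwise ring $e+1$, which causes a loss of at least $\mu^2/4-z\ge z$ at $e+2$.

Call an entry at $e$ *fresh* if it is the first one after a firing of $e$, or if it is the first one altogether and $|X_0(e)|\le1/4$. Whenever $e$ is open, it rings before its neighbors with probability $1/3$. So w.o.p. no edge has more than $\Lambda^2$ entries without firing in between. It therefore suffices to count fresh entries.

Consider a fresh entry at $(e,r)$. Since its last firing, or since time zero, the edge has been open and has not rung. By (2), this period lasts at most $\Lambda^{1.1}$ and contains at most $\Lambda^2$ pushes onto $e$. It begins with $|X(e)|\le(1-\mu)\theta$. Take the last push that starts at or below this level, together with all later pushes up to the entry. Their total size exceeds $\mu\theta$, so one of them, at a time $r'\le r$, has size at least $c\Lambda^{-2}$. By symmetry, assume that it comes from $e+1$.

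We claim that, during $[r',r]$ or just before $r$, either a lossy firing occurs within distance $\ell+1$ of $e$, or the configuration is primed at $e$. Suppose not. During $[r',r)$ and just before $r$, the edge $e$ is open with $|X(e)|\ge1/4$. By (i), no edge of $I=\{e+1,\dots,e+\ell\}$ is blocked at those times.

The firing at $r'$ also sends $c\Lambda^{-2}$ to $e+2$. From then until $r$, the field $\psi(X)$ on $I$ dominates the linear evolution of this mass, killed outside $I$, up to a total error $z\Lambda^3$. View that evolution as the law of a walker that steps when its edge rings. By (2) it takes at most $11\ell^2$ steps. Each step multiplies the mean of $\sin(\pi j/(\ell+1))$, where $e+j$ is its position, by at least $1-5/\ell^2$. A fraction at least $c/\ell$ of the mass thus survives, and some $g\in I$ has $\psi(X_r(g))\ge y$.

Since the entry is not lossy, $\psi(X_r(e))\ge\theta-z$. If $g$ is open at time $r$, then (i) applies. Otherwise the firing at time $r$ blocked $g$, so $g=e+2$ and (ii) applies just before $r$. This proves the claim.

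It follows that the number of fresh entries up to time $t$ is $\lesssim\mathcal L(t)+\mathcal P(t)$. Here $\mathcal P(t)$ counts the pairs $(e,j)$, with $j<t$ an integer, such that the configuration is primed at $e$ at some time in $[j,j+1)$. At the first such time, start a trial. The trial succeeds if, in the next unit of time, the rings within distance $2\ell$ of $e$ are exactly a chosen sequence producing a lossy firing.

Group the trials by $e$ modulo $4\ell+1$ and $j$ modulo 2, and order each group by starting time. Trials in a group read disjoint portions of the clocks. Given the past and the portions read by earlier trials, each succeeds with probability at least $\exp(-4\ell-1)/\ell!\ge z$. By Chernoff's bound, w.o.p. the first $m$ trials of each group contain at least $zm/2-\Lambda^2$ successes, for every $m$. Hence $\mathcal P(t)\lesssim(1+\mathcal L(t+2))/z$, and the lemma follows. $\square$

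## 4. The process with a small confidence bound

This section proves Theorem 1 by a weight argument of the kind introduced by Bramson and Griffeath [2]. Let
$$\Phi(x)=\min(|x|,\,2\theta-|x|).$$
The functions $\Phi$ and $\psi=\min(|\cdot|,\theta)$ are 1-Lipschitz on the circle and agree on $[-\theta,\theta]$. The weight of an edge is $\Phi(X_t(e))$ as long as the edge has never been open, and $\psi(X_t(e))$ afterward.

**Lemma 7** – *If edge 0 is ever open, then $\sum_{e\in I}\Phi(X_0(e))\ge0$ for some finite interval $I\ni0$.*

*Proof.* Suppose that edge 0 is open at time $t$. Let $I\ni0$ be the maximal interval of edges that have been open by time $t$. It is almost surely finite, because on both sides there are initially blocked edges whose neighbors have not rung. The two edges bordering $I$ have never fired. A firing of $e\in I$ lowers its own weight by $2\mu|X(e)|$ and raises the weight of each neighbor by at most $\mu|X(e)|$. The total weight of $I$ is thus nonincreasing on $[0,t]$, and it is nonnegative at time $t$. $\square$

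The variables $\Phi(X_0(e))$ are independent with mean $2\theta-\theta^2-1/2$, which is negative when $\theta<1-1/\sqrt2$. By the law of large numbers, with positive probability their sums over all finite intervals containing 0 are negative. On this event edge 0 is never open. Theorem 1 now follows from the ergodic theorem.

## 5. The process without a confidence bound

Throughout this section $\theta=1$. An entry is then a jump by $\pm2$ caused by the reduction modulo 2, and we call it a *wrap*. The goal is to show that wraps become superpolynomially rare, which will start the induction of the next section. We first obtain a slow decay of
$$\epsilon(t)=E|X_t(0)|,$$
and then improve it by using cancellations between signs.

Since reduction modulo 2 does not increase absolute values,
$$|X_t|\le K_{s,t}|X_s|,\tag{3}$$
even just before a reduction. In particular, $\epsilon$ is nonincreasing. Given the clocks, $X_t(e)-K_{0,t}X_0(e)$ takes finitely many values. So either $X_t(e)$ has no atoms, or $K_{0,t}(\cdot,e)=0$ and then $X_t(e)=0$ by (3). Almost surely, therefore, no edge ever has value 1, and the law of $X_t(e)$ is symmetric.

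**Lemma 8** – *For $t\ge2$, we have $\epsilon(t)\le C(\log t)^{-1/2}$.*

*Proof.* Cut $\mathbb Z$ into blocks of $b=\lceil20/\epsilon(t)\rceil$ edges. Choose $u=Cb^2$ so that the random walk reaches an end of its block by time $u$ with probability at least $1/2$.

With probability $\exp(-2u)$, independently of $X_t$, neither end edge of a given block rings during $(t,t+u]$. In that case no mass $|X|$ leaves the block, and the end edges hold at most 2. As in (3), the expected mass left in the interior is at most half the initial mass of the block. The expected loss at the edges of the block is thus at least $\exp(-2u)(b\epsilon(t)/2-2)$.

By translation invariance, $\epsilon(t)-\epsilon(t+u)\ge\exp(-2u)/b$. So $\epsilon$ is halved within time $\exp(C\epsilon^{-2})$, which gives the result. $\square$

For the rest of the section, let $s=n^{1/10}$ and $R=\exp(\Lambda^{0.63})$.

**Lemma 9** – *Assume that $\epsilon(t)\le C(\log t)^{-a}$ with $a\ge1/2$. The expected number of wraps at an edge during a subinterval of $[s,n]$ of length $u$ is at most*
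$$Cu\exp(-c\Lambda^{4a/3})+C_An^{-A}$$
*for every $A$. W.o.p., every space-time box of side $30R$ contains $\lesssim1$ wraps with times in $[s,n]$.*

*Proof.* Let $s_0=s^{1/4}$. By (3) and Lemma 5, w.o.p. a wrap at $(e,t)$ with $t\in[s,n]$ forces
$$1\le\epsilon(s_0)\|k_{t-s_0}\|_1+s^{-1/9}.$$
By Lemma 3(b), it then forces $\|k_\tau\|_1\ge c\Lambda^a$, where $\tau$ is a sufficiently large power of $\Lambda$. Call a ring of a neighbor of $e$ *risky* when this last inequality holds. By Lemma 3(a) and the Mecke formula, risky rings have intensity at most $C\exp(-c\Lambda^{4a/3})$. This proves the first claim.

By (2), w.o.p. riskiness is determined by the clocks within distance $13\tau$ in space and time. Divide a box of side $30R$ into cells of side $30\tau$, and group the cells into four classes of mutually independent cells. The expected number of cells with a risky ring is at most $CR^2\exp(-c\Lambda^{2/3})\le1$. So w.o.p. there are at most $\Lambda^2$ such cells in each class. Each cell contains $\lesssim1$ rings, which proves the second claim. $\square$

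The next lemma shows that isolated wraps convert almost no negative mass into positive mass. The reason is that the mass they create is cancelled by the mass around them.

**Lemma 10** – *For $s$ large, $\epsilon(s^{2.2})\le\epsilon(s)/2+1/\log s$.*

*Proof.* Let $t=s^{2.2}$ and $\tau=\exp(\Lambda^{0.6})$. Apply Lemma 6 to $X_s$ restricted to $[-30n,30n]$, using $M_0\le61n$ and $\mathcal L\le61n/z$. By (2) and translation invariance, the expected number of wraps per edge during $[s,t]$ is at most $\exp(\Lambda^{0.58})$.

Partition $[s,t]$ by a grid of mesh $R$. Call a wrap *marginal* if it occurs within time $\tau$ of a partition point. We average over the shift of the grid, and use Lemmas 8 and 9 at the endpoints $s$ and $t$. This gives a partition for which the expected number of marginal wraps per edge is at most $\Lambda^{-3}$.

Fix an interval $[a,b]$ of the partition. Let $p_r=K_{a,r}(X_a)^+$ and $q_r=K_{a,r}(X_a)^-$. Let $(e_i,r_i)$ be the wraps in $(a,b]$ that add $+2$, and put $x_i=\min(1,q_{r_i}(e_i))$. Then
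$$X_r\le p_r-q_r+\sum_{r_i\le r}2x_iK_{r_i,r}(e_i,\cdot).\tag{4}$$
Indeed, linear updates and downward wraps preserve (4). An upward wrap adds 2, and by (3) it results in a value at most $p+q=(p-q)+2q$.

Let $H\lesssim1$ be the bound of Lemma 9 on the number of wraps in a box. Consider a nonmarginal wrap, and let $\sigma$ be a large power of $\Lambda$. By Lemma 3(b), the mass of $q_{r_i-\sigma}$ within distance $12\sigma$ of $e_i$ is at least $\Lambda^{-C}\sigma^{1/2}x_i\ge2Hx_i$. By (2), we can therefore choose $0\le\nu_i\le q_{r_i}$ of total mass $2Hx_i$, supported within distance $24\sigma$ of $e_i$.

Each $K_{r_i,b}\nu_i$ is at most $q_b$, and at most $H$ of them are nonzero at any given edge. So $\sum_iK_{r_i,b}\nu_i/H\le q_b$, and (4) gives, w.o.p.,
$$(X_b-p_b)^+\le\sum_{\text{marginal}}2K_{r_i,b}(e_i,\cdot)+\sum_{\text{nonmarginal}}\big|K_{r_i,b}(2x_i\delta_{e_i}-\nu_i/H)\big|.$$
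The gradient and tail bounds of Lemma 3 imply that
$$\|K_{r,b}(g,\cdot)-K_{r,b}(g+1,\cdot)\|_1\lesssim(b-r)^{-1/4}.$$
Each nonmarginal term thus has $\ell^1$ norm $\lesssim\tau^{-1/4}$. Average over the edges of $[-n,n]$, take expectations, and sum over the partition. This yields
$$\sum_{[a,b]}E(X_b(0)-p_b(0))^+\le C\Lambda^{-3}+\Lambda^C\tau^{-1/4}\exp(\Lambda^{0.58})+n^{-1}\le\Lambda^{-2}.$$

Applying $K_{b,t}$ preserves the mean of a stationary field determined by time $b$. By iteration, $(X_t)^+$ is at most $K_{s,t}(X_s)^+$ plus an error of mean at most $\Lambda^{-2}$. The same holds for negative parts, so
$$\epsilon(t)\le E\max\big(K_{s,t}(X_s)^+(0),\,K_{s,t}(X_s)^-(0)\big)+2\Lambda^{-2}.$$
By Lemma 5 and symmetry, both terms in the maximum are w.o.p. at most $\epsilon(s)\|k_{t-s}\|_1/2+s^{-0.04}$. Since $E\|k_{t-s}\|_1=1$, the lemma follows. $\square$

**Lemma 11** – *For $\theta=1$, w.o.p. $|X_n(0)|\le n^{-1/8}$.*

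*Proof.* Since $2.2^{0.8}<2$, Lemma 10 gives $\epsilon(t)\le C(\log t)^{-0.8}$. Now $4a/3>1$ for $a=0.8$. By Lemma 9, w.o.p. there is no wrap in $[-12n,12n]\times[s,n]$. Hence $X_n(0)=K_{s,n}X_s(0)$, and Lemma 5 gives $|X_n(0)|\lesssim s^{1/2}n^{-1/4}=n^{-1/5}$. $\square$

## 6. The process with a large confidence bound

We now prove Theorem 2. Fix $\kappa\ge100$, let $T$ be large, and put $n=T^{\kappa^2}$. Throughout, $\theta\in[1/2,1]$ and we assume that
$$P\big(|X_T(0)|>T^{-1/8}\big)\le T^{-\kappa^2-1}.\tag{5}$$
We will show that (5) reproduces itself at later times. The first step bounds the number of blocking episodes after time $T$. The second shows that the linear flux is too large for these episodes to last.

At time $T$, set $X_T(e)=0$ for $|e|>30n$. By (2), w.o.p. this does not affect edge 0 before time $n$. Let $\delta=T^{-1/8}$, and let $M$ be the number of remaining edges with $|X_T(e)|>\delta$. As in Lemma 5, we may split the edges into $O(T)$ classes of independent variables. By (5), each class contributes at most one to $M$ on average. So $M\lesssim T$ w.o.p.

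A *stay* at an edge begins with an entry, or at time $T$ if the edge is then blocked. It ends when the edge is open again, which may happen at once.

**Lemma 12** – *W.o.p., at most $T^2$ stays begin during $[T,n]$.*

*Proof.* Define an auxiliary field $B$, equal at time $T$ to $\delta$ on the open edges of $[-30n,30n]$ and to zero elsewhere. At each firing of $X$, update $B$ linearly, and then set it to zero on blocked edges. This field is dominated by the linear process started from the constant $\delta$. By Lemma 3, both are w.o.p. bounded by $\delta'=\Lambda\delta$. Let
$$N=\sum_e\big(\psi(X(e))-B(e)\big)^+,\qquad\text{so that }N_T\le M.$$

A firing of $e$ multiplies the term of $e$ by $1-2\mu$. A neighbor that ends up open gains at most $\mu$ times the former term of $e$. A neighbor that stays blocked gains nothing. A neighbor that becomes blocked gains at most an additional $\delta'$. So $N$ increases by at most $\delta'$ per entry.

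Moreover, the increments of $N$ and $\Psi$ differ by at most $3\delta'$. Since $\delta'\ll z$, a lossy firing decreases $N$ by at least $z/2$. Counting time from $T$, we obtain
$$z\mathcal L(t)/2\le M+\delta'\mathcal E(t).$$
Both $1/z$ and $\exp(\Lambda^{0.57})$ are $T^{o(1)}$. Together with Lemma 6, this gives
$$\mathcal E(t)\le T^{1+o(1)}+\mathcal E(t+2)/2.$$
We iterate $\lceil\Lambda^2\rceil$ times and use that $\mathcal E(2n)\le n^3$ w.o.p. It follows that $\mathcal E(n)\le T^{1+o(1)}$. $\square$

**Comparison with the linear process** – Postpone the reduction modulo 2 at an edge until the end of its stay. The resulting field $\tilde X$ equals $X$ on open edges and satisfies $|\tilde X|\le2$. It evolves linearly, with two exceptions: rings of blocked edges are skipped, and a number $w\in\{0,\pm2\}$ is added at the end of each stay. Consequently,
$$\tilde X_t(e)=K_{T,t}X_T(e)+\sum_{\text{ends }(f,r)}wK_{r,t}(f,e)-\sum_{\text{skipped rings }(f,r)}\mu\tilde X_r(f)\,\Delta_fK_{r,t}(f,e).\tag{6}$$
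By Lemma 3 and (2), for $u\ge\Lambda^{1.1}$,
$$\text{a stay that ended before }t-u,\text{ or lies farther than }12u\text{ from }e,\text{ contributes }\lesssim u^{-1/4}\text{ to (6)}.\tag{7}$$

Let $J_t(e)$ be the true flux through $e$ during $(T,t]$, and let
$$J^*_t(e)=\sum_fX_T(f)\,G_{T,t}(f,e)$$
be the linear flux. The quantity $J_r(e)+\sum_f\tilde X_r(f)G_{r,t}(f,e)$ interpolates between $J_t^*(e)$ and $J_t(e)$ as $r$ goes from $T$ to $t$. It is unchanged by linear updates. It jumps by $wG_{r,t}(f,e)$ at the end of a stay. At a skipped ring of $f$, it changes by at most twice the jump of the monotone function $r\mapsto G_{r,t}(f,e)$. Lemmas 4 and 12 therefore give, for $u\ge1$ and $T\le t\le\min(T+u,n)$,
$$|J_t(e)-J_t^*(e)|\lesssim T^2\sqrt u,\qquad|J_t^*(e+1)-J_t^*(e)|\lesssim\sqrt u.\tag{8}$$

**Lemma 13** – *W.o.p., for every $|e|\le15n$ there is $u\in[T^{70},T^{80}]$ such that $|J^*_{T+u}(e)|>T^{15}\sqrt u$.*

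*Proof.* By (2), the truncation plays no role here. Condition on clocks satisfying (2) and Lemma 4. Condition also on all initial differences except those at the edges $x_j=e+30\lceil T\rceil j$, $j\ge1$. Let $I_j$ be the set of edges within distance $13T$ of $x_j$.

The values of $X_T$ in $I_j$ depend on no remaining variable except $X_0(x_j)$. The values outside these intervals are fixed, and so are all pushes across their boundaries. Since (1) conserves the sum modulo 2,
$$S_j:=\sum_{f\in I_j}X_T(f)\equiv X_0(x_j)+\text{constant}\pmod2.$$
In particular, $S_j$ is uniform modulo 2. Writing $\gamma=G_{T,T+u}(\cdot,e)$, the flux $J^*_{T+u}(e)$ is a constant plus the sum of the independent variables
$$\xi_j=\sum_{f\in I_j}\gamma(f)X_T(f)=\gamma(x_j)S_j+O(T^2).$$

Fix an integer $m$ and let $u_i=T^{70+10i/m}$ for $0\le i\le m$. By Lemma 4, there are numbers $\lambda_i=\Lambda^{-C}\sqrt{u_i}$ such that, for $u=u_i$, we have $\gamma(f)\ge4\lambda_i$ whenever $|f-e|\le4\lambda_i$. For $i\ge1$, let group $i$ consist of the indices $j$ with
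$$2\Lambda^2\sqrt{u_{i-1}}<x_j-e\le4\lambda_i.$$
The groups are disjoint, and group $i$ has size $N_i\gtrsim\sqrt{u_i}/T$. For $u=u_i$ and $j$ in group $i$, the variable $\xi_j$ lies in any given interval of length $\lambda_i$ with probability at most $1/2$, because $\lambda_i\gg T^2$.

The Kolmogorov–Rogozin inequality [5] states that a sum of $N$ independent variables with this property for a length $\lambda$ lies in an interval of length $L\ge\lambda$ with probability at most $CL/(\lambda\sqrt N)$. So, given all the variables outside group $i$, the probability that $|J^*_{T+u_i}(e)|\le T^{15}\sqrt{u_i}+1$ is
$$\lesssim T^{15}N_i^{-1/2}\lesssim T^{15.5}u_i^{-1/4}\le T^{-2}.$$

By Lemma 4, the groups after group $i$ change $J^*_{T+u_i}(e)$ by at most one in total. We may therefore fix the variables outside all groups and reveal the groups in order. The probability that $|J^*_{T+u_i}(e)|\le T^{15}\sqrt{u_i}$ for all $1\le i\le m$ is then at most $T^{-m}$. Since $m$ is arbitrary, a union bound over $e$ finishes the proof. $\square$

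**Lemma 14** – *Under (5), w.o.p. $|X_t(0)|\le T^3t^{-1/4}$ for all $t\in[T^\kappa,T^{\kappa^2}]$.*

*Proof.* We work on the events of the previous lemmas. We first show that every entry $(e,t)$ with $t>T+T^{10}$ is close to an earlier stay. At such an entry, the value given by (6) before reduction exceeds $1/2$ in absolute value. The first term of (6) is $\lesssim\delta+MT^{-5}$. By (7), the stays that ended before $t-T^{10}$, or that lie farther than $12T^{10}$ from $e$, contribute $\lesssim T^2T^{-5/2}$ in total. So some stay that began before $t$ lies within distance $12T^{10}$ of $e$ and did not end before $t-T^{10}$.

Now suppose that a stay at an edge $|e|\le15n$ is in progress at some time in $[T+T^{80},n]$. Iterating the previous observation gives a sequence of at most $T^2$ stays, all within distance $12T^{12}$ of $e$. Their time intervals cover $[T,T+T^{80}]$, except for at most $T^2$ gaps of length at most $T^{10}$.

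Let $u\in[T^{70},T^{80}]$. Split $[T,T+u]$ into these gaps and at most $T^2$ pieces, each contained in one stay. During a stay at $f$, the flux $J(f)$ is constant. By (8), the increment of $J^*(e)$ over a piece is thus $\lesssim T^{12}\sqrt u$. Over a gap it is $\lesssim T^{10}$, by (2) and Lemma 3. Altogether,
$$|J^*_{T+u}(e)|\lesssim T^{14}\sqrt u\quad\text{for all }u\in[T^{70},T^{80}],$$
which contradicts Lemma 13.

Hence all the stays in $[-15n,15n]$ that begin by time $n$ end before $T+T^{80}$. For $t\in[T^\kappa,n]$, they contribute $\lesssim T^2t^{-1/4}$ to (6) at edge 0, by (7). The other stays contribute nothing, by (2). In the first term of (6), the $M$ edges with $|X_T|>\delta$ contribute $\lesssim Mt^{-1/2}$. The remaining edges contribute $\lesssim T^{1/2}t^{-1/4}$, by Lemma 5 applied to $\varphi(x)=x\mathbf 1\{|x|\le\delta\}$, which is centered by symmetry. This proves the lemma. $\square$

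We can now conclude. Take $\kappa=100$, so that $T^3t^{-1/4}\le t^{-1/8}$ for $t\ge T^\kappa$. The estimates in Lemma 14 are uniform in $\theta\in[1/2,1]$. So there is $T_*$ such that, for $T\ge T_*$, condition (5) at time $T$ implies condition (5) at time $T^\kappa$.

By Lemma 11, we can fix $T_0\ge T_*$ at which (5) holds with strict inequality for $\theta=1$. The value $X_{T_0}(0)$ is determined by finitely many rings. In the process with $\theta=1$, each of these rings almost surely finds $|X|<1$. Under the natural coupling, the probability that $X_{T_0}(0)$ differs from its value for $\theta=1$ therefore tends to zero as $\theta\uparrow1$. Thus there is $\theta_\mu\in[1/2,1)$ such that (5) holds at time $T_0$ for all $\theta\in[\theta_\mu,1]$.

For such $\theta$, induction gives (5) at all the times $T_0^{100^j}$. Lemma 14 then shows that $P(|X_t(0)|>t^{-1/8})$ decays faster than any power of $t$. Consequently, for every $\kappa\ge100$, condition (5) holds for all large $T$. Applying Lemma 14 along $T=2^{\kappa^j}$ and using the Borel–Cantelli lemma, we find that almost surely
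$$|X_t(0)|\le t^{-1/4+3/\kappa}\quad\text{for all large }t.$$
Letting $\kappa\to\infty$ and using translation invariance yields Theorem 2.
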